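\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Large Deviations for Switching Diffusions with\\ Tame Discontinuous Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider a small noise diffusion that is fully coupled to a rapidly switching finite state process, and we allow the drift and the switching rates to be discontinuous in the slow variable. General sample path large deviation results for discontinuous coefficients have so far required a single interface or, for lattice walks, a conical geometry. We prove that the large deviation principle holds whenever the discontinuity sets are semialgebraic, subanalytic, or definable in any o-minimal structure. Any number of interfaces may meet, cusps are allowed, and the coefficients may depend on the small parameter. The noise may degenerate in coordinates in which the coefficients are Lipschitz. Tameness cannot be traded for smoothness: the principle fails for a planar drift that is constant between five $C^\infty$ curves. The main difficulty is that the local rate function at a cusp is not determined by the tangent cone. We overcome it with a new theorem of tame geometry, which says that the shortest path cost generated by a definable edge cost comparable to Euclidean distance is definable up to a factor arbitrarily close to one.

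\medskip
\noindent\textbf{AMS 2020 subject classifications:} 60F10, 60J60, 60K37, 03C64, 14P10.

\medskip
\noindent\textbf{Keywords:} Large deviations, discontinuous statistics, switching diffusions, stochastic averaging, small noise asymptotics, o-minimal structures.
\end{abstract}

\section{Introduction}

This paper concerns a two-scale Markov process $(X^\eps,Y^\eps)$. The slow component is a diffusion in $\R^d$ with noise of size $\sqrt\eps$. The fast component moves on a finite set at rates of order $1/\eps$, and the dynamics of each component depend on both. In many applications this dependence is discontinuous. In the classical threshold models of gene regulation \cite{GK}, a gene changes its behavior when a protein concentration crosses a critical level, and with several genes the threshold surfaces intersect. Dry friction, switching feedback controls and rank-based interactions lead to drifts with the same feature. We ask whether $X^\eps$ still satisfies a \emph{large deviation principle} (LDP) in such models.

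For continuous coefficients the theory is well developed; see \cite{FW,HMS,Puh,KS} and the references there. Our starting point is the work of Budhiraja, Dupuis and Ganguly \cite{BDG}. They proved the LDP for the fully coupled system with Lipschitz coefficients and a possibly degenerate diffusion matrix. In these results continuity allows the slow variable to be treated as frozen while the fast one equilibrates. Near a discontinuity this is no longer possible, because the distance to the interface, measured in units of $\eps$, becomes a second fast variable.

Even without switching, this is the long-standing problem of \emph{discontinuous statistics}. Dupuis, Ellis and Weiss \cite{DEW} obtained a general upper bound, which need not be sharp. For diffusions whose drift jumps across one hyperplane, the LDP is due to Korostelev and Leonov \cite{KL}, Bou\'e, Dupuis and Ellis \cite{BDE}, and Chiang and Sheu \cite{CS}. Random walks with one interface are treated in \cite[Chapter 7]{DE97}. Dupuis and Ellis \cite{DE95} and Ignatiouk-Robert \cite{Ig01,Ig05} handled intersecting discontinuities for lattice models of queueing networks whose rates are constant on cones. Their arguments rest on invariance under dilations and under translations along each face. The related theory of Hamilton--Jacobi equations covers one interface \cite{BBCI}, and the monograph \cite{BC} lists the vanishing viscosity limit for two crossing lines among its open problems. Apart from models with special structure, such as one-dimensional or monotone ones, we know of no published LDP for diffusions with a singular discontinuity set.

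We prove the LDP with no local model for the discontinuities (Theorem \ref{thm:main}). It is enough that they be described by finitely many polynomial or analytic inequalities or, more generally, that they be definable in an o-minimal structure. This covers corners of every codimension, tangencies, cusps, and layers whose width depends on $\eps$. We need nondegenerate noise only in the coordinates in which the coefficients may jump. When there are no such coordinates we recover the existence of the LDP in \cite{BDG}. For nondegenerate noise we show that the rate function is the integral of a local rate function, and we compute the latter at conical points. We also show that a finiteness condition on the geometry is needed, since the LDP can fail when the interfaces are finitely many $C^\infty$ curves (Theorem \ref{thm:examples}).

The obstacle is the following. Inside a cusp $\{x_1^2<|x_2|<2x_1^2\}$ there is a place, at distance of order $\sqrt\eps$ from the tip, where the width is comparable to $\eps$. The process can be trapped there at no exponential cost, although the cusp is invisible in the tangent cone. In higher dimensions many such scales coexist, and an optimal trajectory may circulate among them. There is then no invariance on which to base a subadditivity argument.

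Our proof avoids analyzing these scales. Up to a small error, the logarithm of a Laplace functional of $X^\eps$ is the value of a deterministic shortest path problem with about $1/\eps$ steps. The cost of one step can be taken to be definable. We prove that the optimal cost over \emph{arbitrarily many} steps is then definable too, up to a factor $1+\eta$ and uniformly in $\eps$ (Theorem \ref{thm:chain}). Convergence follows, because a bounded definable function of $\eps$ has a limit at zero. The closest earlier statement is the theorem of Kurdyka and Orro \cite{KO}, who approximate the inner distance of a subanalytic set by subanalytic functions. There a path can be straightened between its first and last visits to a cell. In our problem an optimal path may gain by leaving and reentering a cell an unbounded number of times, so a different argument is required. The passage from logarithmic semigroups to the LDP follows a standard scheme; see \cite{FK}.

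Section \ref{sec:main} states the assumptions and results. Section \ref{sec:chain} proves the theorem on shortest paths and uses no probability. Section \ref{sec:fast} collects estimates on the fast scale, and Section \ref{sec:conv} proves that Laplace functionals converge. The LDP is proved in Section \ref{sec:ldp}. Section \ref{sec:local} treats conical points and the two examples.

\emph{Notation:} We write $|\cdot|$ for Euclidean norms and $B(x,r)$, $\bar B(x,r)$ for open and closed balls. The space $C([0,T]:\R^d)$ carries the uniform norm. A rate function is a $[0,\infty]$-valued function with compact sublevel sets. An infimum over the empty set is $\infty$, and in particular $\dist(x,\emptyset)=\infty$. The symbols $\PP_{x,i}$ and $\E_{x,i}$ refer to the initial state $(x,i)$. Constants denoted by $C$ may change from line to line and never depend on $\eps$.

\section{Mathematical Preliminaries and Main Results}\label{sec:main}

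Let $\LL=\{1,\dots,|\LL|\}$, and let $\TT$ be the edge set of a strongly connected directed graph on $\LL$ without loops. The case $|\LL|=1$ is allowed. For $\eps\in(0,1)$ consider
\begin{equation}\label{eq:model}
\begin{gathered}
dX^\eps(t)=b^\eps_{Y^\eps(t)}(X^\eps(t))\,dt+\sqrt\eps\,a^\eps_{Y^\eps(t)}(X^\eps(t))\,dW(t),\\
Y^\eps\text{ jumps from $i$ to $j$ at rate }\eps^{-1}q^\eps_{ij}(X^\eps(t)),\qquad (i,j)\in\TT,
\end{gathered}
\end{equation}
where $W$ is an $m$-dimensional Brownian motion. Fix $d'\in\{0,\dots,d\}$ and write $x=(x',x'')\in\R^{d'}\times\R^{d-d'}$. Discontinuities will be allowed in $x'$.

\begin{assumption}\label{ass:basic}
There is $\Lambda\ge1$ such that the following hold for all $\eps\in(0,1)$.
\begin{enumerate}
\item Each $a^\eps_i:\R^d\to\R^{d\times m}$ is bounded by $\Lambda$ and is $\Lambda$-Lipschitz. The matrix $\bar a^\eps_i$ formed by its first $d'$ rows depends only on $x'$, and $\bar a^\eps_i(\bar a^\eps_i)^\top\ge\Lambda^{-1}\mathrm{Id}$.
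\item The functions $b^\eps_i$ and $q^\eps_{ij}$ are Borel, bounded by $\Lambda$, and $\Lambda$-Lipschitz in $x''$.
\item $q^\eps_{ij}\ge\Lambda^{-1}$ for all $(i,j)\in\TT$.
\end{enumerate}
\end{assumption}

When $d'=d$ the noise is nondegenerate and no continuity of $b$ or $q$ is required. When $d'=0$ the coefficients are Lipschitz and the noise may be arbitrarily degenerate.

We shall use the following construction of the process, in which the superscript $\eps$ is omitted. Let $\bar b_i$ consist of the first $d'$ entries of $b_i$, and put $\theta_i\doteq\bar a_i^\top(\bar a_i\bar a_i^\top)^{-1}\bar b_i$. Let $Y$ be a Markov chain independent of $W$, with rate $1/\eps$ on each edge of $\TT$. Consider
\begin{equation}\label{eq:ref}
d\tilde X=(b_Y-a_Y\theta_Y)(\tilde X)\,dt+\sqrt\eps\,a_Y(\tilde X)\,dW .
\end{equation}
The first $d'$ equations have no drift and form a closed system with Lipschitz coefficients. The remaining ones are Lipschitz in $x''$. So \eqref{eq:ref} has a unique strong solution. Define $\cE(t)$ by
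\begin{equation}\label{eq:density}
\begin{aligned}
\log\cE(t)\doteq{}&\frac1{\sqrt\eps}\int_0^t\theta_Y(\tilde X)\cdot dW-\frac1{2\eps}\int_0^t|\theta_Y(\tilde X)|^2ds\\
&+\sum_{s\le t:\,Y(s-)\ne Y(s)}\log q_{Y(s-)Y(s)}(\tilde X(s))-\frac1\eps\int_0^t\sum_{j:(Y,j)\in\TT}\big(q_{Yj}(\tilde X)-1\big)ds .
\end{aligned}
\end{equation}
By Girsanov's theorem, \eqref{eq:model} has a unique weak solution, and its law on $[0,t]$ is that of $(\tilde X,Y)$ under $\cE(t)\,d\PP$. Since the integrands are bounded, $\E\,\cE(t)^r\le e^{C_rt/\eps}$ for each $r\ge1$.

\subsection{Tame coefficients}

An \emph{o-minimal structure} is a collection of subsets of the spaces $\R^n$, called \emph{definable} sets, with three properties. It contains the semialgebraic sets. It is closed under Boolean operations, products and projections. Its subsets of $\R$ are the finite unions of points and intervals. A function is definable if its graph is. The semialgebraic sets form such a structure, and there is a larger one that contains all bounded subanalytic sets and the graph of the exponential function \cite{vdD,vdDM}. We fix one structure throughout. No idea in the proofs is lost by reading ``semialgebraic'' for ``definable''.

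Call a function \emph{tame} if, on each bounded subset of its domain, it is a uniform limit of definable functions that take finitely many values.

\begin{assumption}\label{ass:tame}
Each entry of $(x,\eps)\mapsto(a^\eps(x),b^\eps(x),q^\eps(x))$ is tame on $\R^d\times(0,1)$.
\end{assumption}

Every continuous function of $x$ is tame. So is every function that agrees with a continuous function on each piece of a finite definable partition of $\R^d$. Bounded definable functions of $(x,\eps)$ are also tame; an example is the steep Hill function $|x_1|^{1/\eps}/(1+|x_1|^{1/\eps})$. Sums and products of tame functions are tame. Our main result is the following.

\begin{theorem}\label{thm:main}
Suppose that Assumptions \ref{ass:basic} and \ref{ass:tame} hold, and fix $T>0$ and $x_0\in\R^d$. There is a rate function $I$ on $C([0,T]:\R^d)$ such that, for any initial states $(x_\eps,i_\eps)$ with $x_\eps\to x_0$, the family $\{X^\eps\}$ satisfies the LDP with rate function $I$. Equivalently, for all bounded continuous $F$,
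\[
\lim_{\eps\to0}-\eps\log\E_{x_\eps,i_\eps}\exp\big(-F(X^\eps)/\eps\big)=\inf_\xi\{F(\xi)+I(\xi)\}.
\]
\end{theorem}

\begin{remark}
Boundedness of $a$ and $b$ can be relaxed to linear growth (Remark \ref{rem:growth}). The case $d'=0$ then contains the setting of \cite{BDG}, although we do not rederive the control formula for $I$ given there. The theorem does not cover discontinuous diffusion matrices, or discontinuities in directions that carry no noise.
\end{remark}

\subsection{Rate function}

Let $d'=d$. For a Lipschitz function $\varphi:\R^d\to\R$ put
\begin{equation}\label{eq:U}
U^\eps_t\varphi(x,i)\doteq-\eps\log\E_{x,i}\exp\big(-\varphi(X^\eps(t))/\eps\big).
\end{equation}

\begin{theorem}\label{thm:rate}
Suppose that Assumptions \ref{ass:basic} and \ref{ass:tame} hold with $d'=d$. For each Lipschitz $\varphi$, $U^\eps_t\varphi(x,i)$ converges, locally uniformly in $(t,x)$, to a limit $U_t\varphi(x)$. Define
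\begin{equation}\label{eq:L}
\rho(t,x,y)\doteq\sup_{\varphi\text{ Lipschitz}}\{U_t\varphi(x)-\varphi(y)\},\qquad
L(x,\beta)\doteq\liminf_{t\downarrow0}\frac{\rho(t,x,x+t\beta)}{t}.
\end{equation}
Then $C^{-1}|\beta|^2-C\le L(x,\beta)\le C(1+|\beta|^2)$. The rate function in Theorem \ref{thm:main} is
\begin{equation}\label{eq:I}
I(\xi)=\int_0^TL(\xi(t),\dot\xi(t))\,dt
\end{equation}
if $\xi$ is absolutely continuous with $\xi(0)=x_0$, and $I(\xi)=\infty$ otherwise.
\end{theorem}

When $d'<d$, the rate function is obtained from \eqref{eq:I} by adding noise in $x''$ and letting it vanish; see \eqref{eq:kappa}.

At a corner, $L$ is given by an eigenvalue problem. Suppose the coefficients do not depend on $\eps$, and let $V$ be a linear subspace of $\R^d$. We say that $x$ is \emph{conical along} $V$ if there exist
\begin{enumerate}[(i)]
\item a $C^2$ diffeomorphism $\Psi$ between neighborhoods of $x$ and $0$, with $\Psi(x)=0$ and $\nabla\Psi(x)=\mathrm{Id}$;
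\item tame coefficients $b^0,q^0$ on $\R^d$ that satisfy Assumption \ref{ass:basic} and are invariant under positive dilations and under translations by $V$,
\end{enumerate}
such that $(b,q)(y)-(b^0,q^0)(\Psi(y))\to0$ as $y\to x$ outside a Lebesgue null set. Let $\mu^0\doteq(a(x),b^0,q^0)$, with $a$ frozen at $x$.

\begin{theorem}\label{thm:cone}
In the setting of Theorem \ref{thm:rate}, let $x$ be conical along $V$. Let $(Z,Y)$ solve \eqref{eq:model} with $\eps=1$ and coefficients $\mu^0$. Then the limit
\[
H(p)\doteq\lim_{t\to\infty}\frac1t\log\E_{0,1}\big[e^{p\cdot Z(t)};\ \dist(Z(t),V)\le1\big]
\]
exists for $p\in V$, and $L(x,\beta)=\sup_{p\in V}\{p\cdot\beta-H(p)\}$ for all $\beta\in V$.
\end{theorem}

This is the analogue of the convergence parameter formula of \cite{Ig01,Ig05}. At a point of continuity we have $V=\R^d$, and $H(p)$ is the Perron eigenvalue of $Q(x)+\mathrm{diag}\big(p\cdot b_i(x)+\frac12|a_i(x)^\top p|^2\big)$, where $Q(x)$ is the generator with rates $q_{ij}(x)$. An absolutely continuous path is tangent to a submanifold at almost every time it spends there. So Theorem \ref{thm:cone} determines $I$ for piecewise continuous coefficients on polyhedral partitions, and on partitions by transversal definable $C^2$ hypersurfaces.

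At other singular points we have no closed formula for $L$. Our last result shows that tangent cones cannot provide one, and that Assumption \ref{ass:tame} cannot be replaced by smoothness of the interfaces. Let $d=2$, $|\LL|=1$, $a=\mathrm{Id}$ and
\begin{equation}\label{eq:example}
b(x)=\big(1-4\cdot1_G(x),\,-\sgn x_2\big),\qquad
G=\{x_1>0,\ \omega(x_1)<|x_2|<(1+\chi(x_1))\,\omega(x_1)\}.
\end{equation}

\begin{theorem}\label{thm:examples}$\,$
\begin{enumerate}[(a)]
\item Let $\omega(x_1)=x_1^2$ and $\chi=1$, so that $G$ is semialgebraic and has density zero at the origin. Then $L(0,0)=0$, whereas $L(0,0)\ge1/2$ if $G$ is replaced by the empty set.
\item Let $\omega(x_1)=e^{-1/x_1}$ and $\chi(x_1)=\chi_0(x_1^{-1/2})$. Here $\chi_0:\R\to[0,1]$ is smooth and $2$-periodic, equal to $1$ near the even integers and to $0$ near the odd integers. Then $\{X^\eps\}$, started at the origin, satisfies no LDP on $C([0,T]:\R^2)$ with speed $1/\eps$.
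\end{enumerate}
\end{theorem}

In (b) the drift is locally constant off the graphs of $0$, $\pm\omega$ and $\pm(1+\chi)\omega$. Extended by zero to $x_1\le0$, these are five $C^\infty$ functions on $\R$.

\section{Near Optimal Chains with a Definable Cost}\label{sec:chain}

In this section sets and functions depend on a parameter $\eps\in(0,1)$, which we usually suppress. ``Definable'' always means jointly with $\eps$. Closures, derivatives and dimensions are taken for fixed $\eps$. We use the following standard facts \cite[Chapters 3, 4 and 7]{vdD}.
\begin{enumerate}[(O1)]
\item Sets described by first order formulas in definable sets are definable. This applies to infima, closures and sets of $C^1$ points. A bounded definable function on $(0,1)$ has a limit at $0$.
\item The members of a definable family of sets have a uniformly bounded number of connected components.
\item A definable set $A$ of dimension $k$ is a $k$-dimensional $C^1$ manifold near each of its points outside a definable subset of dimension less than $k$. Also $\dim(\bar A\setminus A)<k$.
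\item A definable subset of $\R^k$ with empty interior has dimension less than $k$. A definable function on a subset of $\R^k$ is $C^1$ on a definable open set whose complement in the domain has dimension less than $k$.
\end{enumerate}

Let $E=(E_\eps)$ be a definable family of subsets of $\R^n$. An \emph{edge cost} on $E$ is a definable function $f=f_\eps(u,w)$, for $u,w\in E_\eps$, such that
\begin{equation}\label{eq:edge}
K^{-1}|u-w|\le f(u,w)\le K|u-w|
\end{equation}
for some $K\ge1$ independent of $\eps$. We assume neither symmetry nor continuity. A \emph{chain} is a finite sequence $u_0,\dots,u_l$ in $E$. Its cost is $\sum_if(u_{i-1},u_i)$ and its length is $\sum_i|u_i-u_{i-1}|$. Let $D(u,w)$ be the infimum of the costs of chains from $u$ to $w$. Then $D$ satisfies the triangle inequality and \eqref{eq:edge}, so it is $K$-Lipschitz in each variable. The goal of this section is the following theorem.

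\begin{theorem}\label{thm:chain}
For every edge cost and every $\eta>0$ there is a definable function $g$ such that
\[
D_\eps(u,w)\le g_\eps(u,w)\le(1+\eta)D_\eps(u,w)\qquad\text{for all }\eps\in(0,1),\ u,w\in E_\eps .
\]
In particular, if $E$ does not depend on $\eps$, then $D_\eps$ converges as $\eps\to0$, uniformly on bounded sets.
\end{theorem}

Call $g$ a \emph{majorant} if it is definable and $D\le g\le f$. For a majorant $g$, let $g^{[N]}(u,w)$ be the infimum of $\sum_i g(u_{i-1},u_i)$ over chains from $u$ to $w$ with at most $N$ edges. This is again a majorant. Call the family $E$ \emph{good} if, for every edge cost on $E$ and every $\eta>0$, there is a majorant $g\le(1+\eta)D$. We must show that every definable family is good. Note that in computing $D(u,w)$ it suffices to consider chains of cost at most $f(u,w)$, and that
\begin{equation}\label{eq:short}
\text{such chains have length at most }K^2|u-w|.
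\end{equation}

\begin{remark}
The proof is an induction on the dimension of $E$, with two parts. First, away from a set $\Sigma$ of smaller dimension, the same kinds of short edges are available everywhere. They can therefore be reordered into a bounded number of straight runs (Lemma \ref{lem:graph}). Second, a chain that comes close to $\Sigma$, relative to the length it has traveled, can afford a detour to $\Sigma$. Between two such detours it can be described with a bounded number of edges. What remains is a shortest path problem on $\Sigma$ with a new edge cost, and the induction hypothesis applies to it (Lemma \ref{lem:glue}).
\end{remark}

\begin{lemma}\label{lem:glue}
Let $f$ be an edge cost on $E$, let $\Sigma\subset E$ be a good family, and let $\eta\in(0,1)$. Suppose there are $\delta>0$ and a majorant $g_0$ such that
\begin{equation}\label{eq:away}
g_0(u,w)\le(1+\eta)D(u,w)\qquad\text{whenever }|u-w|\le\delta\dist(u,\Sigma).
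\end{equation}
Then there is a majorant $g\le(1+9K^2\eta)D$.
\end{lemma}

\begin{proof}
Consider a chain $u=u_0,\dots,u_l=w$ of cost $c$, and let $s_i$ be its length up to $u_i$. Put $i_0=0$. Given $i_r<l$, let $i_{r+1}$ be the first $i>i_r$ with
\[
\dist(u_i,\Sigma)<\eta(s_i-s_{i_r}),
\]
or $i_{r+1}=l$ if there is none. Stop when $i_R=l$. This cuts the chain into blocks. Let $c_r$ and $\ell_r$ be the cost and length of the block from $u_{i_r}$ to $u_{i_{r+1}}$. We claim that, with $N=2\lceil\delta^{-1}\eta^{-2}\rceil+2$,
\begin{equation}\label{eq:block}
g_0^{[N]}(u_{i_r},u_{i_{r+1}})\le(1+\eta)c_r+K\eta\ell_r .
\end{equation}
Let $\lambda\le\ell_r$ be the length of the block without its last edge. We divide the vertices $u_i$, $i_r\le i<i_{r+1}$, into consecutive groups. The first group consists of those with $s_i-s_{i_r}\le\eta\lambda$. Between its first and last vertices, $g_0\le K\eta\lambda$. By the choice of $i_{r+1}$, each remaining vertex has $\dist(u_i,\Sigma)\ge\eta^2\lambda$. Split these vertices, according to the value of $s_i$, into at most $\lceil\delta^{-1}\eta^{-2}\rceil$ groups of length at most $\delta\eta^2\lambda$. Then \eqref{eq:away} applies to the first and last vertices of each of these groups. Now keep only the first and last vertex of every group, together with $u_{i_{r+1}}$. Using $g_0\le f$ on the edges that leave a group, we obtain \eqref{eq:block}.

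For $0<r<R$ choose $y_r\in\Sigma$ with $|y_r-u_{i_r}|\le\eta\ell_{r-1}$, and put $y_0=u$, $y_R=w$. Let $g_1\doteq g_0^{[N+2]}$. Since $\sum_r\ell_r\le Kc$,
\begin{equation}\label{eq:sum}
\sum_{r<R}g_1(y_r,y_{r+1})\le(1+\eta)c+3K\eta\sum_{r<R}\ell_r\le(1+4K^2\eta)c .
\end{equation}
The restriction of $g_1$ to $\Sigma\times\Sigma$ is an edge cost on $\Sigma$. Its optimal chain cost $D_1$ satisfies $D_1\ge D$, by the triangle inequality for $D$. Since $\Sigma$ is good, there is a definable $g_2$ with $D_1\le g_2\le(1+\eta)D_1$. Set
\[
g(u,w)\doteq\min\Big\{g_1(u,w),\ \inf_{y,\tilde y\in\Sigma}\big[g_1(u,y)+g_2(y,\tilde y)+g_1(\tilde y,w)\big]\Big\}.
\]
This is a majorant, and it does not depend on the chain. If $R=1$ we use the first term, and otherwise we take $y=y_1$ and $\tilde y=y_{R-1}$. In either case \eqref{eq:sum} gives $g(u,w)\le(1+\eta)(1+4K^2\eta)c$. Taking the infimum over chains completes the proof.
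\end{proof}

\begin{lemma}\label{lem:union}
Definable subfamilies of good families are good, and so are finite unions of good families.
\end{lemma}

\begin{proof}
Let $E\subset\tilde E$ with $\tilde E$ good. Extend an edge cost $f$ on $E$ to $\tilde E$ by giving each new edge the cost $K|u-w|$. An excursion outside $E$ between $u,w\in E$ then costs at least $K|u-w|\ge f(u,w)$. So $D$ is unchanged on $E\times E$, and $E$ is good.

Next let $E=\Sigma\cup E_1$ with $\Sigma$ and $E_1$ good, and let $f$ be an edge cost on $E$. Let $D_1\ge D$ be the optimal cost over chains in $E_1$. Choose a definable $g_0$ with $D_1\le g_0\le\min\{f,(1+\eta)D_1\}$ on $E_1\times E_1$, and put $g_0=f$ elsewhere. If $0<|u-w|\le\dist(u,\Sigma)/(2K^2)$, the chains in \eqref{eq:short} avoid $\Sigma$, and so $D(u,w)=D_1(u,w)$. Thus \eqref{eq:away} holds and Lemma \ref{lem:glue} applies.
\end{proof}

\begin{lemma}\label{lem:graph}
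Let $k\ge1$, and suppose that all definable families of dimension less than $k$ are good. Let $G$ be a definable family of graphs of $C^1$ maps $\gamma:O\to\R^{n-k}$, where $O\subset\R^k$ is open and $|\nabla\gamma|\le A$ for a constant $A$. Then the family of closures $\bar G$ is good.
\end{lemma}

\begin{proof}
Let $f$ be an edge cost on $\bar G$, put $K_1=K(1+A)$, and fix $\eta\in(0,1/(8KK_1))$. In Steps 1--3 we identify $z\in O$ with $(z,\gamma(z))$ and measure lengths in $\R^k$. Then $f(z,y)\ge K^{-1}|y-z|$ always, and $f(z,y)\le K_1|y-z|$ if the segment $[z,y]$ lies in $O$.

Choose finitely many pairs $(e_j,\alpha_j)$, $1\le j\le J$, with $e_j$ a unit vector, such that every point of $S^{k-1}\times[0,K_1]$ is within $\eta$ of one of them in both components. Say that an edge $(z,y)$ in $O$ of length $r>0$ has \emph{type} $j$ if
\[
|y-z-re_j|\le\eta r\qquad\text{and}\qquad|f(z,y)-\alpha_jr|\le\eta r .
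\]
Every such edge with $[z,y]\subset O$ has at least one type. Let $\sigma_j(z)\in[0,\infty]$ be the infimum of the lengths of the edges of type $j$ that start at $z$. The functions $\sigma_j$ are definable.

\emph{Step 1: straight runs.} Let $s\ge0$ and $\tau>0$. Suppose that the open $\tau$-neighborhood of $[z,z+se_j]$ lies in $O$, and that $\sigma_j<\tau$ on this segment. We claim that
\begin{equation}\label{eq:ray}
D(z,z+se_j)\le(\alpha_j+2K_1\eta)s+K_1\tau .
\end{equation}
By continuity there is a largest $s^*\in[0,s]$ with $D(z,z+s^*e_j)\le(\alpha_j+2K_1\eta)s^*$. Suppose that $s^*\le s-\tau$. From $z+s^*e_j$ follow an edge of type $j$ and length $r\in(0,\tau)$, and then jump to $z+(s^*+r)e_j$. These two edges cost at most $(\alpha_j+\eta)r+K_1\eta r$, which contradicts the maximality of $s^*$. Hence $s-s^*<\tau$, and one more jump gives \eqref{eq:ray}.

Let $g_1(z,y)$ be the minimum of $f(z,y)$ and the infimum of the right side of \eqref{eq:ray} over all $(j,s,\tau)$ that satisfy the above conditions with $y=z+se_j$. For the remaining pairs in $\bar G$ put $g_1=f$. Then $g_1$ is a majorant.

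\emph{Step 2: the exceptional set.} Fix an integer $N\ge J/\eta$. Let $O'$ be the set of points of $O$ with a neighborhood on which, for every $j$, one of the following holds:
\begin{itemize}
\item $\sigma_j\equiv\infty$;
\item $\sigma_j$ is finite and $C^1$, and each of the $k$ inequalities $|\partial_l\sigma_j|>1/(kN)$ is either true throughout or false throughout.
\end{itemize}
The set $O'$ is open and definable, and $\dim(O\setminus O')<k$ by (O3) and (O4).

Fix $z\in O'$ and put $r_z=\dist(z,\R^k\setminus O')$. Call $j$ \emph{flat} if $\sigma_j$ is finite with $|\nabla\sigma_j|\le1/N$ on $B(z,r_z)$. Suppose $j$ is not flat. By connectedness, either $\sigma_j\equiv\infty$ on this ball, or some $\partial_l\sigma_j$ has constant sign and modulus greater than $1/(kN)$ on it. Since $\sigma_j\ge0$, in both cases
\begin{equation}\label{eq:notflat}
\sigma_j\ge r_z/(2kN)\qquad\text{on }B(z,r_z/2).
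\end{equation}
(If $r_z=\infty$, only the first case can occur.)

\emph{Step 3: reordering.} Consider a chain in $O$ that starts at $z$ and has length at most $r_z/(10kN)$. Delete edges of length zero, and assign one type to each remaining edge. By \eqref{eq:notflat}, only flat types occur. Call a consecutive subchain \emph{rich} if each type that occurs in it occurs at least $N$ times.

Take a rich subchain from $y$ to $\tilde y$, with length $\lambda>0$ and cost $c$. Let $s_j$ be the total length of its edges of type $j$. If $s_j>0$, one of these edges has length at most $\lambda/N$, and it starts in $\bar B(y,\lambda)$. Flatness then gives $\sigma_j\le3\lambda/N$ on $\bar B(y,\lambda)$. The polygon that starts at $y$ and has successive sides $s_je_j$ lies in this ball and ends within $\eta\lambda$ of $\tilde y$. Since $\bar B(y,5\lambda)\subset B(z,r_z)$, Step 1 applies to each side with $\tau=4\lambda/N$. Using $\sum_j\alpha_js_j\le c+\eta\lambda$ and $\lambda\le Kc$, we get
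\[
g_1^{[J+1]}(y,\tilde y)\le\sum_j(\alpha_j+2K_1\eta)s_j+\frac{4K_1J\lambda}{N}+K_1\eta\lambda\le(1+8KK_1\eta)c .
\]

Next, a chain in which at most $p$ types occur is a concatenation of at most $(2N)^p$ pieces, each of which is rich or a single edge. This follows by induction on $p$. Indeed, if the chain is not rich, then some type occurs fewer than $N$ times. Removing its edges leaves at most $N$ subchains, each with at most $p-1$ types.

Let $g_0\doteq g_1^{[(J+1)(2N)^J]}$. We have shown that the value of $g_0$ at the endpoints of our chain is at most $1+8KK_1\eta$ times the cost of the chain.

\emph{Step 4: conclusion.} Let $\Sigma$ be the complement in $\bar G$ of the graph of $\gamma$ over $O'$. It has dimension less than $k$, so it is good. For $u=(z,\gamma(z))$ with $z\in O'$ we have
\[
\dist(u,\Sigma)\le(1+A)r_z .
\]
To see this when $r_z<\infty$, follow the graph over a segment from $z$ to a nearest point outside $O'$. The limit point exists and belongs to $\Sigma$. Now let $\delta^{-1}=10kNK^2(1+A)$. If $0<|u-w|\le\delta\dist(u,\Sigma)$, then the chains in \eqref{eq:short} avoid $\Sigma$ and are covered by Step 3. So \eqref{eq:away} holds with $8KK_1\eta$ in place of $\eta$. Lemma \ref{lem:glue} gives a majorant $g\le(1+72K^3K_1\eta)D$, and $\eta$ is arbitrary.
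\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chain}]
We use induction on an upper bound $k$ for the dimensions of the sets $E_\eps$. If $k=0$, then by (O2) they have at most $N$ points, for some $N$. Erasing loops shows that $D=f^{[N]}$, which is definable.

Let $k\ge1$. There is $A=A(n)$ such that each $k$-plane in $\R^n$ is the graph of a linear map of norm less than $A$ over some coordinate $k$-plane $P$. Let $E^P$ be the set of points near which $E$ is a $k$-dimensional $C^1$ manifold whose tangent plane is such a graph over $P$. By (O3), the sets $E^P$ cover $E$ up to a set of dimension less than $k$. The projection $E^P\to P$ is a local diffeomorphism, so by (O2) its fibers have bounded cardinality. Ordering each fiber lexicographically writes $E^P$ as a bounded number of graphs of definable maps. By (O4), after removing sets of dimension less than $k$, these are graphs of the kind in Lemma \ref{lem:graph}. Lemmas \ref{lem:union} and \ref{lem:graph} now show that $E$ is good.

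For the last assertion, $g_\eps(u,w)$ converges by (O1). Hence $\limsup_\eps D_\eps(u,w)\le(1+\eta)\liminf_\eps D_\eps(u,w)$ for every $\eta>0$. The convergence is uniform on bounded sets because the functions $D_\eps$ are equi-Lipschitz.
\end{proof}

\section{Estimates on the Fast Scale}\label{sec:fast}

Throughout this section $d'=d$. A \emph{medium} is a triple $\mu=(a,b,q)$ that satisfies the conditions of Assumption \ref{ass:basic}. Let $\cM$ be the set of media, with the complete pseudometric $\int|\mu(z)-\nu(z)|e^{-|z|}dz$. For $\mu\in\cM$ let $(Z,Y)$ solve \eqref{eq:model} with $\eps=1$ and coefficients $\mu$. For Borel functions $\varphi$ on $\R^d\times\LL$ of at most linear growth, put
\[
S_t\varphi(z,i)=S^\mu_t\varphi(z,i)\doteq-\log\E_{z,i}\,e^{-\varphi(Z(t),Y(t))}.
\]
These operators form a semigroup. They preserve order and commute with the addition of constants, so they do not increase uniform distances. The same is true of the operators $U^\eps_t$, extended to functions of $(x,i)$. If $X^\eps$ starts at $x$, then $(X^\eps(\eps\,\cdot)-x)/\eps$ is the process $Z$ for the medium
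\[
\mu^{x,\eps}\doteq(a^\eps,b^\eps,q^\eps)(x+\eps\,\cdot)\in\cM .
\]
The constants in the next two lemmas are uniform over $\cM$. Let $\Gamma(t,\cdot)$ be the centered Gaussian density with covariance $t\,\mathrm{Id}$.

\begin{lemma}\label{lem:gauss}$\,$
\begin{enumerate}[(a)]
\item $\E_{z,i}\,e^{M|Z(t)-z|}\le2d\,e^{C(1+M^2)t}$ for all $M,t\ge0$.
\item For each $t_0$ there are $c,C\in(0,\infty)$ such that, for $0<t\le t_0$, the process has a transition density with
\[
C^{-1}t^{|\LL|}\,\Gamma(t/c,y-z)\le p_t(z,i;y,j)\le C\,\Gamma(ct,y-z).
\]
\item $\PP_{z,i}(|Z(t)-y|\le1)\ge\exp\big(-C(t+|y-z|^2/t)\big)$ for all $t\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from the exponential martingales of the $2d$ signed coordinates.

For (b) we use Aronson's bounds \cite{Aro}; see also \cite{MPZ}. Consider a diffusion with a bounded, Lipschitz, uniformly elliptic diffusion matrix and a bounded Borel drift. For $s\le t_0$, its transition density lies between $C_0^{-1}\Gamma(s/c,y-z)$ and $C_0\Gamma(cs,y-z)$, with constants depending only on $t_0$, the dimension and the bounds on the coefficients.

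Construct the jumps of $Y$ from an independent Poisson clock of rate $\lambda=1+\Lambda|\LL|$. At a ring, $Y$ moves from $i$ to $j$ with probability $q_{ij}(Z)/\lambda$, and otherwise it stays at $i$. Condition on $n$ ring times in $[0,t]$ and fix a sequence of states. The contribution to $p_t$ is a composition of $n+1$ diffusion kernels with weights in $[0,1]$, so it is at most $C_0^{n+1}\Gamma(ct,y-z)$. Summing over the $|\LL|^n$ sequences and averaging over the clock gives the upper bound. For the lower bound keep a single path in $\TT$ from $i$ to $j$, with $n<|\LL|$ edges. Its weights are at least $1/(\Lambda\lambda)$.

For (c), divide $[0,t]$ into $\lfloor t\rfloor$ equal intervals. Require the process to visit the unit balls around equally spaced points of $[z,y]$ at the division times, and apply (b) with $t_0=2$.
\end{proof}

By part (a) and Jensen's inequality, every $M$-Lipschitz $\varphi:\R^d\to\R$ satisfies
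\begin{equation}\label{eq:drift}
|S_t\varphi(z,i)-\varphi(z)|\le\log(2d)+C(1+M^2)t .
\end{equation}

\begin{lemma}\label{lem:lip}
For each $M$ there is $K=K(M)\ge1$ with the following property. For every $\mu\in\cM$ and every $M$-Lipschitz $\varphi:\R^d\to\R$, there is a function $v(t,z)$, $K$-Lipschitz in each variable, such that $|S_t\varphi(z,i)-v(t,z)|\le K$ for all $t\ge0$, $z$ and $i$.
\end{lemma}

\begin{proof}
In this proof constants depend on $M$. By \eqref{eq:drift}, $|S_s\varphi-\varphi|\le C(1+s)$. Applying $S_t$ gives
\begin{equation}\label{eq:time}
|S_{t+s}\varphi-S_t\varphi|\le C(1+s).
\end{equation}
Fix $t$. Put $w=e^{-S_t\varphi}$ and $\bar w(z)=\sum_j\int_{B(z,1)}w(y,j)\,dy$. By \eqref{eq:time} with $s=1$, the ratio of $w(z,i)$ to $\sum_j\int p_1(z,i;y,j)w(y,j)\,dy$ lies between $C^{-1}$ and $C$.

The lower bound on $p_1$ therefore gives $w(\tilde z,i)\ge C^{-1}\bar w(z)$ for $|\tilde z-z|\le2$. Integrating, we find $\bar w(y)\ge C^{-1}\bar w(z)$ for $|y-z|\le1$. It follows that $\bar w(y)\le e^{C(1+|y-z|)}\bar w(z)$ for all $y$ and $z$. The upper bound on $p_1$ now gives
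\[
w(z,i)\le C\int e^{-|y-z|^2/C}\,\bar w(y)\,dy\le C\bar w(z).
\]
Thus $|S_t\varphi(z,i)+\log\bar w(z)|\le C$. Together with \eqref{eq:time}, this shows that for some $K$
\[
|S_t\varphi(z,i)-S_s\varphi(y,j)|\le K(1+|t-s|+|z-y|).
\]
The function $v(t,z)=\inf_{s,y,j}\{S_s\varphi(y,j)+K|t-s|+K|z-y|\}$ has the required properties.
\end{proof}

After rescaling, the lemma provides functions $v^\eps(t,x)$, $K$-Lipschitz in each variable, such that
\begin{equation}\label{eq:veps}
|U^\eps_t\varphi(x,i)-v^\eps(t,x)|\le K\eps\qquad\text{for all }t,x,i .
\end{equation}

\begin{lemma}\label{lem:cont}
Fix $\tau,K<\infty$. If $\mu_n\to\mu$ in $\cM$, then $S^{\mu_n}_\tau\psi(0,i)\to S^\mu_\tau\psi(0,i)$, uniformly over $K$-Lipschitz functions $\psi:\R^d\to\R$.
\end{lemma}

\begin{proof}
We may take $\psi(0)=0$. Use \eqref{eq:ref} and \eqref{eq:density} with $\eps=1$ and with the same $(W,Y)$ for all media. Write $\tilde X_n,\cE_n$ for the objects built from $\mu_n$, and $\tilde X,\cE$ for those built from $\mu$. Since $d'=d$, equation \eqref{eq:ref} has no drift. The matrices $a_n$ are equi-Lipschitz and converge locally uniformly. Hence $\tilde X_n\to\tilde X$ in probability, uniformly on $[0,\tau]$.

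Suppose that $h_n\to h$ in $L^1_{\rm loc}$ and that the $h_n$ are uniformly bounded. Then $\E|h_n(\tilde X_n(t))-h(\tilde X(t))|\to0$ for each $t>0$. Indeed, the laws involved have a common Gaussian bound by Lemma \ref{lem:gauss}(b). So $h_n$ and $h$ can both be replaced by one bounded continuous function, with an error that is as small as we wish for large $n$.

Apply this to each term of \eqref{eq:density}, using the It\^o isometry for the first term and the compensator of $Y$ for the third. We obtain $\cE_n(\tau)\to\cE(\tau)$ in probability. All moments of $\cE_n(\tau)$ and of $e^{K|\tilde X_n(\tau)|}$ are bounded in $n$. Therefore $\E[\cE_n(\tau)e^{-\psi(\tilde X_n(\tau))}]$ converges to $\E[\cE(\tau)e^{-\psi(\tilde X(\tau))}]$, uniformly in $\psi$. These expectations are bounded away from zero by \eqref{eq:drift}, so their logarithms converge as well.
\end{proof}

\begin{lemma}\label{lem:profiles}
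Suppose that Assumption \ref{ass:tame} holds. For each ball $B$ and each $\delta>0$, there is a finite definable partition of $B\times(0,1)$ such that $(x,\eps)\mapsto\mu^{x,\eps}$ maps each piece to a set of diameter at most $\delta$. In particular, the image of $B\times(0,1)$ is relatively compact in $\cM$.
\end{lemma}

\begin{proof}
Up to a small error, the integral defining the pseudometric can be restricted to a cube $Q=[-R,R]^d$, and the coefficients can be replaced by definable functions with finitely many values. So it suffices to consider one definable set $A\subset\R^d\times(0,1)$ and the sets $A_{x,\eps}=\{z\in Q:(x+\eps z,\eps)\in A\}$.

Let $\Delta$ be the symmetric difference of two of these sets. By (O2), $\Delta$ meets each line parallel to an axis in at most $N$ points and intervals, where $N$ does not depend on the two sets or on the line. Let $h\le R$. Replacing integrals by Riemann sums, one coordinate at a time, gives
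\[
\big|\mathrm{vol}(\Delta)-h^d\,\#(\Delta\cap h\mathbb{Z}^d)\big|\le dNh(3R)^{d-1}.
\]
Partition the pairs $(x,\eps)$ according to the value of $A_{x,\eps}\cap h\mathbb{Z}^d$. This partition is finite and definable. For two pairs in the same piece, $\Delta$ contains no grid point, so its volume is small when $h$ is small.
\end{proof}

\section{Convergence of Laplace Functionals}\label{sec:conv}

We now combine the last two sections to prove the first assertion of Theorem \ref{thm:rate}.

\begin{proposition}\label{prop:conv}
Suppose that Assumptions \ref{ass:basic} and \ref{ass:tame} hold with $d'=d$. For every Lipschitz $\varphi$, $U^\eps_t\varphi(x,i)$ converges as $\eps\to0$, locally uniformly in $(t,x)$, to a limit that does not depend on $i$.
\end{proposition}

\begin{proof}
Let $K$ and $v^\eps$ be as in \eqref{eq:veps}. It suffices to show that $v^\eps(t_0,x_0)$ converges for fixed $t_0>0$ and $x_0$. Fix $\eta\in(0,1)$.

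\emph{Step 1: an approximate dynamic programming equation.} Let $\tau\ge1$, $h=\eps\tau$ and
\[
c^\eps(x,y)\doteq U^\eps_h\big((K+1)|\cdot-y|\big)(x,1).
\]
This function is $(K+1)$-Lipschitz in $y$. By \eqref{eq:drift} there is $K_1$, independent of $\eps$ and $\tau$, such that
\begin{equation}\label{eq:cbound}
\big|c^\eps(x,y)-(K+1)|x-y|\big|\le K_1h .
\end{equation}
For a $K$-Lipschitz function $\psi$ put $\mathcal{T}\psi(x)=\min_y\{c^\eps(x,y)+\psi(y)\}$. By \eqref{eq:cbound},
\begin{equation}\label{eq:coercive}
c^\eps(x,y)+\psi(y)\ge\mathcal{T}\psi(x)+(|y-x|-2K_1h)^+ .
\end{equation}
In particular, minimizers lie within $2K_1h$ of $x$. Since $\psi\le\psi(y)+(K+1)|\cdot-y|$ for every $y$, we have $U^\eps_h\psi(x,1)\le\mathcal{T}\psi(x)$.

For the reverse bound, consider the point of $\eps\mathbb{Z}^d$ nearest to $\tilde x$. It shows that
\[
e^{-\psi(\tilde x)/\eps}\le C\sum_{y\in\eps\mathbb{Z}^d}e^{-[\psi(y)+(K+1)|\tilde x-y|]/\eps}.
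\]
Substitute $\tilde x=X^\eps(h)$, take expectations and use \eqref{eq:coercive}. This gives $e^{-U^\eps_h\psi(x,1)/\eps}\le C\tau^de^{-\mathcal{T}\psi(x)/\eps}$, with $C$ independent of $\tau$.

Apply both bounds to $\psi=v^\eps(t,\cdot)$, and use \eqref{eq:veps} and the semigroup property. We obtain
\begin{equation}\label{eq:dp}
\Big|v^\eps(t+h,x)-\min_{|y-x|\le2K_1h}\{c^\eps(x,y)+v^\eps(t,y)\}\Big|\le\eps(C+d\log\tau)\le\eta h .
\end{equation}
The last inequality holds for a large $\tau$, which we now fix.

\emph{Step 2: a definable one-step cost.} Let $B=\bar B(x_0,2K_1t_0)$. We have
\[
\eps^{-1}c^\eps(x,x+\eps z)=S^{\mu^{x,\eps}}_\tau\big((K+1)|\cdot-z|\big)(0,1).
\]
The right side is Lipschitz in $z$. By Lemma \ref{lem:cont} and compactness, it is a uniformly continuous function of the medium on $\{\mu^{x,\eps}:x\in B,\ \eps\in(0,1)\}$, uniformly in $z$. By Lemma \ref{lem:profiles} it is therefore within $\eta$ of a definable function of $(x,\eps,z)$, for $x\in B$ and $|z|\le2K_1\tau$. Hence there is a function $\hat c^\eps(x,y)$, definable in $(\eps,x,y)$, such that
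\begin{equation}\label{eq:chat}
|\hat c^\eps(x,y)-c^\eps(x,y)|\le\eta h\qquad\text{for }x\in B,\ |y-x|\le2K_1h .
\end{equation}

\emph{Step 3: a shortest path problem in space and time.} Let $E=[0,t_0]\times B$ and $A=K_1+1$. For $p=(t,x)$ and $\tilde p=(s,y)$ in $E$, define
\[
f_\eps(p,\tilde p)\doteq
\begin{cases}
\hat c^\eps(x,y)+(A+2\eta)h&\text{if }s=t-h\text{ and }|y-x|\le2K_1h,\\
(K+A)(|t-s|+|x-y|)&\text{otherwise}.
\end{cases}
\]
In the first case, both $f_\eps$ and $|p-\tilde p|$ lie between $h$ and $Ch$. So $f$ is an edge cost on $E$, and by Theorem \ref{thm:chain} its optimal chain cost $D_\eps$ converges uniformly on $E\times E$.

Put $w^\eps(t,x)=v^\eps(t,x)+At$ and $p_0=(t_0,x_0)$. Every edge satisfies $w^\eps(p)-w^\eps(\tilde p)\le f_\eps(p,\tilde p)$. In the first case this follows from \eqref{eq:dp} and \eqref{eq:chat}, and in the second from the Lipschitz property of $v^\eps$.

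Conversely, start at $p_0$ and follow minimizers in \eqref{eq:dp} for $\lfloor t_0/h\rfloor$ steps. This chain stays in $E$, and each of its edges satisfies $f_\eps(p,\tilde p)\le w^\eps(p)-w^\eps(\tilde p)+4\eta h$. Finish with a jump to time $0$ at the same position. The two observations give
\[
w^\eps(p_0)\le\min_{y\in B}\{D_\eps(p_0,(0,y))+v^\eps(0,y)\}\le w^\eps(p_0)+4\eta t_0+2(K+A)h .
\]
The middle term converges, since $v^\eps(0,\cdot)\to\varphi$ uniformly. So the upper and lower limits of $v^\eps(t_0,x_0)$ differ by at most $4\eta t_0$. As $\eta$ is arbitrary, the result follows.
\end{proof}

\section{Large Deviation Upper and Lower Bounds}\label{sec:ldp}

\subsection{Nondegenerate noise}

Call a sequence $\eps_n\to0$ \emph{regular} if $U^{\eps_n}_t\varphi(x,i)$ converges for all $t,x,i$ and all Lipschitz $\varphi$. By \eqref{eq:veps}, the convergence is then locally uniform, and the limit $U_t\varphi(x)$ is Lipschitz and independent of $i$. Along a regular sequence we define $\rho$, $L$ and $I$ as in Theorem \ref{thm:rate}. The next proposition does not use tameness. Together with Proposition \ref{prop:conv}, it proves Theorem \ref{thm:rate} and the case $d'=d$ of Theorem \ref{thm:main}.

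\begin{proposition}\label{prop:ldp}
Suppose that Assumption \ref{ass:basic} holds with $d'=d$. Every sequence $\eps_n\to0$ has a regular subsequence. Along a regular sequence, for any initial states with $x_\eps\to x_0$, the family $\{X^\eps\}$ satisfies the LDP with the rate function \eqref{eq:I}, and $L$ satisfies the bounds in Theorem \ref{thm:rate}.
\end{proposition}

\begin{proof}
Since $a$ and $b$ are bounded, the exponential martingale inequality shows that $\{X^\eps\}$ is exponentially tight in $C([0,T]:\R^d)$. By \cite[Lemma 4.1.23]{DZ} and a diagonal argument, there is a subsequence along which $X^\eps(t)$ satisfies an LDP under $\PP_{x,1}$ for all rational $(t,x)$. Varadhan's lemma applies to Lipschitz functions, by Lemma \ref{lem:gauss}(a). In view of \eqref{eq:veps}, this subsequence is regular. From now on we work along a regular sequence.

\emph{Bounds on $\rho$.} Taking $\varphi=0$ shows that $\rho\ge0$. Use \eqref{eq:drift} with $\varphi=M|\cdot-y|$ and optimize over $M$. This gives the left inequality in
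\begin{equation}\label{eq:rhobounds}
\frac{|y-x|^2}{Ct}-Ct\le\rho(t,x,y)\le C\Big(t+\frac{|y-x|^2}t\Big).
\end{equation}
The right inequality follows from Lemma \ref{lem:gauss}(c). The bounds on $L$ are immediate.

\emph{Upper and lower bounds.} For each Lipschitz $\varphi$, Chebyshev's inequality gives
\[
\eps\log\PP_{\tilde x,i}(|X^\eps(t)-y|<\delta)\le\sup_{B(y,\delta)}\varphi-U^\eps_t\varphi(\tilde x,i).
\]
Therefore
\begin{equation}\label{eq:localupper}
\lim_{\delta\to0}\limsup_{\eps\to0}\sup_{|\tilde x-x|<\delta,\,i}\eps\log\PP_{\tilde x,i}(|X^\eps(t)-y|<\delta)\le-\rho(t,x,y).
\end{equation}
Next fix $\delta>0$ and $A>\rho(t,x,y)$, and let $\varphi=A\min\{1,|\cdot-y|/\delta\}$. The same probability is at least $e^{-U^\eps_t\varphi(\tilde x,i)/\eps}-e^{-A/\eps}$, and $U_t\varphi(x)\le\rho(t,x,y)$. Hence
\begin{equation}\label{eq:locallower}
\lim_{\delta'\to0}\liminf_{\eps\to0}\inf_{|\tilde x-x|<\delta',\,i}\eps\log\PP_{\tilde x,i}(|X^\eps(t)-y|<\delta)\ge-\rho(t,x,y).
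\end{equation}

Let $0=t_0<\dots<t_k$. Combine \eqref{eq:localupper} and \eqref{eq:locallower} with the Markov property, choosing the radii backwards in time for the lower bound. With exponential tightness, this shows that $(X^\eps(t_1),\dots,X^\eps(t_k))$ satisfies the LDP with rate $\sum_l\rho(t_l-t_{l-1},y_{l-1},y_l)$, where $y_0=x_0$. Comparing $k=1$ with $k=2$ gives
\begin{equation}\label{eq:triangle}
\rho(s+t,x,y)\le\rho(s,x,z)+\rho(t,z,y).
\end{equation}
The Dawson--G\"artner theorem and the inverse contraction principle \cite[Theorems 4.6.1 and 4.2.4]{DZ} now give the LDP on path space. The rate is infinite unless $\xi(0)=x_0$. In that case it equals $I_{[0,T]}(\xi)$, where
\[
I_{[s,t]}(\xi)\doteq\sup_{s=t_0<\dots<t_k=t}\ \sum_l\rho\big(t_l-t_{l-1},\xi(t_{l-1}),\xi(t_l)\big).
\]

\emph{Integral form.} Let $\delta\in(0,1]$, $|y-x-t\beta|\le\delta t$ and $|\tilde y-x-(1+\delta)t\beta|\le\delta t$. By \eqref{eq:rhobounds} and \eqref{eq:triangle},
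\begin{equation}\label{eq:perturb}
\rho((1+\delta)t,x,\tilde y)\le\rho(t,x,y)+C(1+|\beta|^2)\delta t .
\end{equation}
It follows that
\begin{equation}\label{eq:anycurve}
\liminf_{t\downarrow0}t^{-1}\rho(t,x,y_t)=L(x,\beta)\qquad\text{whenever }y_t=x+t\beta+o(t).
\end{equation}
It also follows that the lower limit in \eqref{eq:L} may be taken over rational $t$. Since $\rho(t,\cdot,\cdot)$ is lower semicontinuous, $L$ is Borel.

By \eqref{eq:rhobounds}, $I_{[0,T]}(\xi)$ is finite exactly when $\xi$ is absolutely continuous with $\dot\xi\in L^2$. The same holds for \eqref{eq:I}. For such $\xi$, the quantity $I_{[s,t]}(\xi)$ is additive over intervals, by \eqref{eq:triangle}, and is at most $C\int_s^t(1+|\dot\xi|^2)$. So it equals $\int_s^t\lambda$ for an integrable function $\lambda$. Since $\rho(h,\xi(t),\xi(t+h))\le I_{[t,t+h]}(\xi)$, \eqref{eq:anycurve} gives $L(\xi,\dot\xi)\le\lambda$ almost everywhere.

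Suppose that $L(\xi,\dot\xi)<\lambda-\delta$ on a set of measure $2\gamma>0$, for some $\delta>0$. By \eqref{eq:anycurve}, for almost every $t$ in this set there are arbitrarily small $h>0$ with
\[
\rho(h,\xi(t),\xi(t+h))\le I_{[t,t+h]}(\xi)-\delta h .
\]
Take any partition of $[0,T]$. Vitali's theorem provides finitely many disjoint intervals of this kind that contain no partition point and have total length at least $\gamma$. Adding their endpoints to the partition does not decrease the associated sum, and the new sum is at most $I_{[0,T]}(\xi)-\delta\gamma$. This contradicts the definition of $I_{[0,T]}$. Thus $L(\xi,\dot\xi)=\lambda$ almost everywhere.
\end{proof}

\subsection{Degenerate noise}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $d'<d$. For $\kappa\in[0,1]$, add the term $\kappa\sqrt\eps\,d\hat W$ to the equation for $x''$, where $\hat W$ is an independent Brownian motion. Call the resulting slow process $X^{\eps,\kappa}$. For $\kappa>0$ the new system is uniformly elliptic, so it satisfies our assumptions with $d'=d$ and a larger $\Lambda$. It therefore obeys the LDP with a rate function $I^\kappa$ of the form \eqref{eq:I}.

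Let $F\ge0$ be bounded and Lipschitz on path space, and put
\[
J^\eps_\kappa\doteq-\eps\log\E_{x_\eps,i_\eps}\exp\big(-F(X^{\eps,\kappa})/\eps\big)\in[0,\|F\|_\infty].
\]
We will show that
\begin{equation}\label{eq:uniformkappa}
\lim_{\kappa\to0}\limsup_{\eps\to0}|J^\eps_\kappa-J^\eps_0|=0 .
\end{equation}

Construct $\tilde X^\kappa$ and $\cE^\kappa$ by \eqref{eq:ref} and \eqref{eq:density}, with the extra noise added to \eqref{eq:ref} and with the same $(W,\hat W,Y)$ for all $\kappa$. The first $d'$ coordinates of $\tilde X^\kappa$ do not depend on $\kappa$. So only the Lipschitz dependence on $x''$ enters the equation for $\Delta=\tilde X^\kappa-\tilde X^0$. Its drift is bounded by $C|\Delta|$, and its diffusion coefficient by $C\sqrt\eps\,(\kappa^2+|\Delta|^2)^{1/2}$. Let $\delta\in(0,1)$, and let $\sigma$ be the first time that $|\Delta|=\delta$. As in \cite[Lemma 5.6.18]{DZ}, It\^o's formula for $(\kappa^2+|\Delta|^2)^{1/\eps}$ gives $\PP(\sigma\le T)\le(C\kappa/\delta)^{2/\eps}$. By the Cauchy--Schwarz inequality,
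\[
\E[\cE^\kappa(T);\,\sigma\le T]\le(C\kappa/\delta)^{1/\eps}.
\]

Under $\PP^0=\cE^0(T)\,d\PP$, the ratio $R=\cE^\kappa/\cE^0$ is a stochastic exponential. Up to time $\sigma$, its Brownian integrand is $O(\delta/\sqrt\eps)$ and its jump factors are $1+O(\delta)$. The jump rates are at most $\Lambda/\eps$. Hence $\E^0R(\sigma\wedge T)^r\le e^{C_r\delta/\eps}$ for each $r>1$. On $\{\sigma>T\}$ we have $|F(\tilde X^\kappa)-F(\tilde X^0)|\le C\delta$. H\"older's inequality under $\PP^0$, together with $F\ge0$, now yields
\[
e^{-J^\eps_\kappa/\eps}\le e^{C_r\delta/\eps}\,e^{-(1-1/r)J^\eps_0/\eps}+(C\kappa/\delta)^{1/\eps}.
\]
If $C\kappa/\delta\le e^{-\|F\|_\infty}$, the second term on the right is at most the first. In that case
\[
J^\eps_\kappa\ge J^\eps_0-\|F\|_\infty/r-C_r\delta-\eps\log2 .
\]
The same argument applies with the roles of $\kappa$ and $0$ exchanged. Choosing $r$ large, then $\delta$ small and then $\kappa$ small proves \eqref{eq:uniformkappa}.

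For each $\kappa>0$, $J^\eps_\kappa$ converges as $\eps\to0$. By \eqref{eq:uniformkappa}, so does $J^\eps_0$. The family $\{X^\eps\}$ is exponentially tight, and the bounded Lipschitz functions form a well-separating class. Bryc's theorem \cite[Theorem 4.4.10]{DZ} therefore gives the LDP. Its rate function is determined by
\begin{equation}\label{eq:kappa}
\inf_\xi\{F(\xi)+I(\xi)\}=\lim_{\kappa\to0}\inf_\xi\{F(\xi)+I^\kappa(\xi)\}
\end{equation}
for bounded Lipschitz $F$. In particular, it depends on the initial states only through $x_0$.
\end{proof}

\begin{remark}\label{rem:growth}
Suppose that the boundedness of $a$ and $b$ is replaced by $|a^\eps_i(x)|+|b^\eps_i(x)|\le\Lambda(1+|x|)$. Compose all coefficients with the coordinatewise projection onto $[-R,R]^d$. The truncated system satisfies our assumptions, and it agrees with the original one until the exit from the cube. By It\^o's formula for $(1+|x|^2)^{1/\eps}$, this exit occurs by time $T$ with probability at most $(C/R^2)^{1/\eps}$, where $C$ does not depend on $R$. So for bounded $F$ and large $R$ the two Laplace functionals have the same limit, and Theorem \ref{thm:main} remains true.
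\end{remark}

\section{The Local Rate Function at Corners and Cusps}\label{sec:local}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
\emph{Step 1: the tangent model.} By dilation invariance, $\eps Z(\cdot/\eps)$ solves \eqref{eq:model} with coefficients $\mu^0$. Theorem \ref{thm:rate} applies to it; we mark the resulting objects with a superscript $0$. Thus $Z(t)/t$ satisfies the LDP with speed $t$ and rate $\ell(\beta)\doteq\rho^0(1,0,\beta)$. The invariances of $\mu^0$ give $\rho^0(t,v,v+t\beta)=t\ell(\beta)$ for $v\in V$. Hence $L^0(0,\cdot)=\ell$, and by \eqref{eq:rhobounds} and \eqref{eq:triangle}, $\ell$ is finite and convex on $V$.

Apply the upper bound in Varadhan's lemma on the closed $\delta$-neighborhood of $V$, and let $\delta\to0$. This shows that the upper limit of the expression defining $H(p)$ is at most $\sup_{\beta\in V}\{p\cdot\beta-\ell(\beta)\}$. For the converse, let $\beta\in V$. Require that $|Z((1-\delta)t)-(1-\delta)t\beta|<\delta t$, and use Lemma \ref{lem:gauss}(c) during the remaining time $\delta t$. We get
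\[
\liminf_{t\to\infty}t^{-1}\log\PP_{0,1}(|Z(t)-t\beta|\le1)\ge-\ell(\beta)-C(1+|\beta|^2)\delta .
\]
So $H$ exists and is the convex conjugate of $\ell$ on $V$. By duality, it remains to prove that $L(x,\beta)=\ell(\beta)$. We fix $\beta\in V$ and allow constants to depend on it.

\emph{Step 2: stability.} Enlarge $\Lambda$ by a fixed factor, depending on $\Psi$. Let $\nu^\eps\in\cM$ be coefficients for \eqref{eq:model} with $|\nu^\eps-\mu^0|\le\delta$ almost everywhere, for all small $\eps$. Let $U^\nu,\rho^\nu,L^\nu$ be the limit objects along any regular sequence. We claim that $|L^\nu(0,\beta)-\ell(\beta)|\to0$ as $\delta\to0$, uniformly over these choices.

Fix $M$ and $\tau$, and let $K=K(M)$. The medium $\nu=\nu^\eps(\eps\,\cdot)$ is also within $\delta$ of $\mu^0$ almost everywhere. By dilation invariance and Lemma \ref{lem:profiles}, the translates of $\mu^0$ are relatively compact in $\cM$. So for small $\delta$, Lemma \ref{lem:cont} gives $|S^\nu_\tau\psi-S^{\mu^0}_\tau\psi|\le1$ everywhere, for all $K$-Lipschitz $\psi$. Let $\varphi$ be $M$-Lipschitz. By Lemma \ref{lem:lip}, each time step of length $\tau$ increases the uniform distance between $S^\nu_t\varphi$ and $S^{\mu^0}_t\varphi$ by at most $2K+1$. Therefore
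\begin{equation}\label{eq:stable}
|U^\nu_t\varphi-U^0_t\varphi|\le(2K+1)t/\tau .
\end{equation}
Now take $\varphi_t=M|\cdot-t\beta|$. For either model, Varadhan's lemma gives
\[
U_t\varphi_t(0)=\min_y\{\rho(t,0,y)+M|y-t\beta|\}\le\rho(t,0,t\beta)\le Ct .
\]
So a minimizer lies within $Ct/M$ of $t\beta$. For large $M$, \eqref{eq:perturb} then shows that
\[
L(0,\beta)-C/M\le\liminf_{t\downarrow0}t^{-1}U_t\varphi_t(0)\le L(0,\beta).
\]
With \eqref{eq:stable}, this gives $|L^\nu(0,\beta)-\ell(\beta)|\le C/M+(2K+1)/\tau$. Choosing $M$ and then $\tau$ large proves the claim.

\emph{Step 3: localization.} Fix a small $r>0$. By It\^o's formula, until it leaves $\bar B(0,r)$, the process $\Psi(X^\eps)$ solves \eqref{eq:model} with coefficients
\[
\big(\nabla\Psi\,a,\ \nabla\Psi\,b+O(\eps),\ q\big)\circ\Psi^{-1}.
\]
Outside this ball, extend the diffusion coefficient by radial projection, and use $b^0$ and $q^0$ for the drift and the rates. The resulting coefficients $\nu^\eps$ are as in Step 2, with $\delta\to0$ as $r\to0$.

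Pass to a regular sequence for $\nu^\eps$. The two rate functions agree, under $\xi\mapsto\Psi(\xi)$, on paths that stay in $\Psi^{-1}(B(0,r))$. By the contraction principle, $\rho$ and $\rho^\nu$ are minima of these rate functions over paths with given endpoints. By \eqref{eq:rhobounds}, a path on $[0,t]$ with rate $O(t)$ stays within $O(t)$ of its starting point. Hence $\rho^\nu(t,0,t\beta)=\rho(t,x,\Psi^{-1}(t\beta))$ for small $t$. Now \eqref{eq:anycurve} gives $L(x,\beta)=L^\nu(0,\beta)$, and letting $r\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
The diffusion $d\zeta=-\sgn\zeta\,dt+dW_2$ is ergodic, with invariant law $\pi(dz)=e^{-2|z|}dz$. Let $s=\frac12\log2$, so that $\pi(s<|z|<2s)=1/4$. Let $\mu^*$ be the medium with $a=\mathrm{Id}$ and drift
\[
\big(1-4\cdot1_{\{s<|z_2|<2s\}},\ -\sgn z_2\big).
\]
Both components have mean zero under $\pi$. So in this medium $\E_0|Z(\tau)|=o(\tau)$ as $\tau\to\infty$.

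We first show that, along any regular sequence,
\begin{equation}\label{eq:trap}
x_\eps\to0\ \text{ and }\ \mu^{x_\eps,\eps}\to\mu^*\qquad\text{imply}\qquad\rho(t,0,0)=0\text{ for all }t>0 .
\end{equation}
Let $\varphi$ be Lipschitz. By \eqref{eq:veps} and the semigroup property,
\[
v^\eps(t+\eps\tau,x_\eps)\le v^\eps(t,x_\eps)+2K\eps+\eps\,S^{\mu^{x_\eps,\eps}}_\tau(K|\cdot|)(0).
\]
Iterate this inequality and let $\eps\to0$. Lemma \ref{lem:cont} and Jensen's inequality give
\[
U_t\varphi(0)\le\varphi(0)+tK\big(2+\E_0|Z(\tau)|\big)/\tau .
\]
Letting $\tau\to\infty$ proves \eqref{eq:trap}.

(a) The hypothesis of \eqref{eq:trap} holds with $x_\eps=(\sqrt{s\eps},0)$, and so $L(0,0)=0$. If $G$ is empty, then $X^\eps_1(t)=t+\sqrt\eps\,W_1(t)$, which gives $\rho(t,0,0)\ge t/2$.

(b) Let $\eps_n=e^{-n^2}/s$ for $n\ge2$. Along even $n$, the hypothesis of \eqref{eq:trap} holds with $x_{\eps_n}=(n^{-2},0)$. Suppose that the whole family satisfied an LDP. Its rate would agree with the one that Proposition \ref{prop:ldp} gives along a regular subsequence of even $n$. So it would vanish at the constant path $0$, and we would have
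\begin{equation}\label{eq:contra}
\lim_{\eps\to0}\eps\log\PP_0(|X^\eps(T)|<T/10)=0 .
\end{equation}
We show that this fails along odd $n$.

Let $\psi$ be the indicator of $\{|z|\le1/M\}\cup\{|z|\ge M\}$, with $M$ so large that $\pi(\psi)\le1/16$. Suppose that $x\in G$ and $\eps_n/M<|x_2|<M\eps_n$. Then $1/x_1=n^2+O(1)$, and so $x_1^{-1/2}=n+o(1)$. For large odd $n$ this forces $\chi(x_1)=0$, which is incompatible with $x\in G$. Thus $1_G(x)\le\psi(x_2/\eps)$ for $\eps=\eps_n$ with $n$ large and odd.

Let $\Phi$ be the even function with $\Phi(0)=0$ and
\[
\Phi'(z)=-2\int_z^\infty e^{-2(y-z)}\big(\psi(y)-\pi(\psi)\big)\,dy,\qquad z\ge0 .
\]
Then $\Phi'(0)=0$, $\Phi'$ is Lipschitz, $|\Phi'|\le1$, and $\frac12\Phi''-\sgn(z)\Phi'=\psi-\pi(\psi)$ almost everywhere. It\^o's formula for $\eps\Phi(X^\eps_2/\eps)$ gives
\[
\int_0^T\psi(X^\eps_2/\eps)\,dt\le\frac T{16}+|X^\eps_2(T)|-\sqrt\eps\int_0^T\Phi'(X^\eps_2/\eps)\,dW_2 .
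\]
Substituting this in the equation for $X^\eps_1$, we obtain
\[
X^\eps_1(T)+4|X^\eps_2(T)|\ge\frac{3T}4+\sqrt\eps\Big(W_1(T)+4\int_0^T\Phi'(X^\eps_2/\eps)\,dW_2\Big).
\]
The last term is a martingale with quadratic variation at most $17\eps T$. On the event $\{|X^\eps(T)|<T/10\}$ it is less than $-T/4$. So this event has probability at most $\exp(-T/(544\eps))$, which contradicts \eqref{eq:contra}.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Aro} D.~G. Aronson. Non-negative solutions of linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa} 22 (1968), 607--694.

\bibitem{BBCI} G.~Barles, A.~Briani, E.~Chasseigne and C.~Imbert. Flux-limited and classical viscosity solutions for regional control problems. arXiv:1611.01977.

\bibitem{BC} G.~Barles and E.~Chasseigne. \emph{An Illustrated Guide of the Modern Approaches of Hamilton--Jacobi Equations and Control Problems with Discontinuities}. arXiv:1812.09197.

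\bibitem{BDE} M.~Bou\'e, P.~Dupuis and R.~S. Ellis. Large deviations for small noise diffusions with discontinuous statistics. \emph{Probab. Theory Related Fields} 116 (2000), 125--149.

\bibitem{BDG} A.~Budhiraja, P.~Dupuis and A.~Ganguly. Large deviations for small noise diffusions in a fast Markovian environment. \emph{Electron. J. Probab.} 23 (2018).

\bibitem{CS} T.-S. Chiang and S.-J. Sheu. Large deviation of diffusion processes with discontinuous drift and their occupation times. \emph{Ann. Probab.} 28 (2000), 140--165.

\bibitem{DZ} A.~Dembo and O.~Zeitouni. \emph{Large Deviations Techniques and Applications}, 2nd ed. Springer, 1998.

\bibitem{vdD} L.~van den Dries. \emph{Tame Topology and O-minimal Structures}. Cambridge University Press, 1998.

\bibitem{vdDM} L.~van den Dries and C.~Miller. Geometric categories and o-minimal structures. \emph{Duke Math. J.} 84 (1996), 497--540.

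\bibitem{DE95} P.~Dupuis and R.~S. Ellis. The large deviation principle for a general class of queueing systems, I. \emph{Trans. Amer. Math. Soc.} 347 (1995), 2689--2751.

\bibitem{DE97} P.~Dupuis and R.~S. Ellis. \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

\bibitem{DEW} P.~Dupuis, R.~S. Ellis and A.~Weiss. Large deviations for Markov processes with discontinuous statistics, I: General upper bounds. \emph{Ann. Probab.} 19 (1991), 1280--1297.

\bibitem{FK} J.~Feng and T.~G. Kurtz. \emph{Large Deviations for Stochastic Processes}. American Mathematical Society, 2006.

\bibitem{FW} M.~I. Freidlin and A.~D. Wentzell. \emph{Random Perturbations of Dynamical Systems}, 2nd ed. Springer, 1998.

\bibitem{GK} L.~Glass and S.~A. Kauffman. The logical analysis of continuous, non-linear biochemical control networks. \emph{J. Theoret. Biol.} 39 (1973), 103--129.

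\bibitem{HMS} G.~Huang, M.~Mandjes and P.~Spreij. Large deviations for Markov-modulated diffusion processes with rapid switching. \emph{Stochastic Process. Appl.} 126 (2016), 1785--1818.

\bibitem{Ig01} I.~Ignatiouk-Robert. Sample path large deviations and convergence parameters. \emph{Ann. Appl. Probab.} 11 (2001), 1292--1329.

\bibitem{Ig05} I.~Ignatiouk-Robert. Large deviations for processes with discontinuous statistics. \emph{Ann. Probab.} 33 (2005), 1479--1508.

\bibitem{KL} A.~P. Korostelev and S.~L. Leonov. Action functional for diffusions in discontinuous media. \emph{Probab. Theory Related Fields} 94 (1993), 317--333.

\bibitem{KS} R.~C. Kraaij and M.~C. Schlottke. A large deviation principle for Markovian slow-fast systems. Preprint, 2020.

\bibitem{KO} K.~Kurdyka and P.~Orro. Distance g\'eod\'esique sur un sous-analytique. \emph{Rev. Mat. Univ. Complut. Madrid} 10 (1997), 173--182.

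\bibitem{MPZ} S.~Menozzi, A.~Pesce and X.~Zhang. Density and gradient estimates for non degenerate Brownian SDEs with unbounded measurable drift. \emph{J. Differential Equations} 272 (2021), 330--369.

\bibitem{Puh} A.~A. Puhalskii. On large deviations of coupled diffusions with time scale separation. \emph{Ann. Probab.} 44 (2016), 3111--3186.

\end{thebibliography}

\end{document}
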